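\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathcal C}
\newcommand{\Ha}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tb}{\bar\tau}
\newcommand{\ub}{\bar u}
\newcommand{\pC}{\phi^{\mathfrak C}}
\newcommand{\pD}{\phi^{\mathfrak D}}
\newcommand{\pH}{\phi^{\mathbb H}}
\newcommand{\pB}{\phi^{\rm bl}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\rot}{{\rm rot}\,}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{Optimal growth of corner correctors in stochastic homogenization: sectors, cracks and Lipschitz cones}
\author{Claude}
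\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Josien, Raithel and Sch\"affner constructed homogenization correctors for the singular harmonic functions of a planar sector and estimated their growth up to an unspecified power of a logarithm. Under the same assumptions on the medium, we determine the optimal growth rate, in every sector and in every Lipschitz cone of $\R^d$. There is no logarithmic loss, except at an explicit set of resonances, where exactly one logarithm is lost. We prove matching lower bounds in all cases. At a crack, the logarithm occurs already for a smooth periodic laminate. In the plane we also obtain the optimal error estimate for the adapted 2-scale expansion, cracks included. The main ingredient is a cancellation which yields the $L^2$ convergence rate in Lipschitz domains without logarithmic loss.
\end{abstract}

\tableofcontents

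\section{Introduction}

This article is about the accuracy of homogenization near the tip of a cone. We suppose that the growth of the whole-space correctors of a medium is known, and ask how much of this information survives in a cone with Dirichlet boundary conditions. The answer is that all of it survives, unless the rate of homogenization resonates with the singular exponents of the cone.

\subsection{The problem}

Let $D\subset\R^d$ be a cone with boundary $\Gamma$, and let $a$ be a random coefficient field that homogenizes to $\Id$. Near the tip, harmonic functions vanishing on $\Gamma$ are superpositions of homogeneous ones, $\tb_n$, of degrees $\rho_n$. The \emph{corner corrector} $\pC_n$ of \cite{JRS} solves
\begin{equation}\label{corr}
-\nabla\cdot a\nabla(\tb_n+\pC_n)=0\ \text{ in }D,\qquad \pC_n=0\ \text{ on }\Gamma .
\end{equation}
Suppose that the whole-space correctors grow like $r^{1-\nu}\ln^{\tilde\nu}r$. For $d=2$, \cite[Th.~2.4]{JRS} bounds the moments of $\pC_n(x)$ by $|x|^{\rho_n-\nu}\ln^{\tilde\nu'}|x|$ for large $|x|$. The exponent $\tilde\nu'$ is not specified, and the half-space estimate from which the proof starts already has exponent $\tilde\nu+3$. The error estimate \cite[Th.~2.5]{JRS} has a similar loss and excludes cracks. That paper also asks whether the blow-up of its error bound at the tip is optimal, and whether the restriction to angles at most $2\pi$ is necessary.

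We show that the optimal exponent is $\tilde\nu'=\tilde\nu+1$ if $\rho_n-\nu$ is the degree of a nonzero homogeneous harmonic function vanishing on $\Gamma\setminus\{0\}$, and $\tilde\nu'=\tilde\nu$ otherwise. This holds in quadratic mean over annuli in every dimension, and pointwise in the plane. We also answer both questions in the affirmative.

\subsection{Earlier work on microstructures in nonsmooth geometries}

The closest work is \cite{JRS}, whose framework and 2-scale expansion we adopt. It builds on the large-scale regularity theory of \cite{AL,GNO} and on the half-space correctors of \cite{FR}. Since then, for stationary ensembles with a spectral gap and $d\ge3$, Bella, Fischer, Josien and Raithel have obtained nearly optimal decay of boundary layers in half-spaces \cite{BFJR1}, as well as regularity estimates in smooth domains and convex polytopes \cite{BFJR2}. These results do not concern the growth of corner correctors.

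For periodic media, Nazarov \cite{Naz1} constructed complete asymptotic expansions in rectangles and lattice polygons. They involve noninteger powers of $\eps$, and logarithms may appear for rational angles. He also studied angles with periodically oscillating sides \cite{Naz2}, where the opening $2\pi$ requires separate treatment. After a change of variables, our periodic example is a problem of this kind.

In a bounded Lipschitz domain with symmetric periodic coefficients, Kenig, Lin and Shen \cite{KLS1} proved the $L^2$ rate $\eps|\ln\eps|^{\frac12+}$, and the rate $\eps$ if the homogenized solution is in $H^2$. See also \cite{Xu}, and \cite{WX} for random media. The optimal rate is mentioned as an open problem in \cite[Sec.~3]{Zhuge}. We need to remove this logarithm, and we do so for scalar equations with slightly more regular data (Corollary~\ref{C:lip}).

\subsection{General discussion of the method}

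We first show that, on a single dyadic annulus, an $a$-harmonic function is harmonic in a very weak sense, up to an error of optimal size. This is a duality argument in the spirit of \cite{Sus,Shen}. The new point is that the term responsible for the logarithm in Lipschitz domains involves a tensor which is both skew-symmetric and divergence-free. This is a nonperiodic substitute for the classical fact that the symmetrized second-order homogenized tensor of a symmetric medium vanishes. We exploit it by a square function argument inspired by Dahlberg's bilinear estimate \cite{Dah2}.

We then add up the errors of all annuli by means of the Laplacian alone, as in Kondrat'ev's theory \cite{Kon}. This produces a geometric series, whose ratio equals one precisely at resonance.

\subsection{Summary}

Section~\ref{S:res} states the results, and Section~\ref{S:strat} sets out the two tools just described. The estimate on one annulus is proved in Section~\ref{S:one}. Section~\ref{S:rough} constructs correctors with a suboptimal rate, and Section~\ref{S:growth} upgrades this rate. The error estimate is proved in Section~\ref{S:err}, and the lower bounds in Section~\ref{S:opt}.

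\section{Main results}\label{S:res}

\subsection{Harmonic functions in a cone}

Let $D=\{x\ne0: x/|x|\in\Sigma\}$ and $\Gamma=\partial D$. If $d\ge3$, then $\Sigma$ is a connected Lipschitz domain of the unit sphere whose closure is not the whole sphere. If $d=2$, then $\Sigma$ is the arc $0<\theta<\omega$, with $\omega\in(0,2\pi]$. We write
\[
D_r(x)=D\cap B_r(x),\quad D_r=D_r(0),\quad A_r=D_{2r}\setminus D_r\ \ (r>1),\quad A_1=D_2,\quad \|v\|_E=\Big(\fint_E|v|^2\Big)^{1/2}.
\]
Norms $\|\cdot\|_{L^q}$ are not normalized, and repeated coordinate indices are summed. We denote by $\Ha_a(R)$ the space of $u\in H^1(D_R)$ with $\nabla\cdot a\nabla u=0$ in $D_R$ and $u=0$ on $\Gamma\cap B_R$. We set $\Ha_a(\infty)=\bigcap_R\Ha_a(R)$ and $\Ha=\Ha_\Id$. The Poincar\'e inequality on $\Sigma$ gives Hardy's inequality $\int_{D_r}|x|^{-2}v^2\lesssim\int_{D_r}|\nabla v|^2$ for $v$ vanishing on $\Gamma$.

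Let $(Y_n)_{n\ge1}$ be an orthogonal basis of Dirichlet eigenfunctions of $\Sigma$, with eigenvalues $\rho_n(\rho_n+d-2)$, where $0<\rho_1<\rho_2\le\dots$. Put $\rho_0=0$ and
\[
\tb_n(x)=|x|^{\rho_n}Y_n(x/|x|),\qquad \mathcal S=\{\rho_n: n\ge1\}\cup\{2-d-\rho_n:n\ge1\}.
\]
For $d=2$ we have $\rho_n=n\pi/\omega$, and we take $Y_n=\sin(\rho_n\theta)$.

Every $\bar v\in\Ha(R)$ has an expansion $\sum c_k\tb_k$, whose terms are orthogonal on each sphere. Hence, for $r\le R$,
\begin{equation}\label{sep}
|c_k|\lesssim_k R^{-\rho_k}\|\bar v\|_{D_R},\quad
\Big\|\bar v-\sum_{k\le N}c_k\tb_k\Big\|_{D_r}\le\Big(\frac rR\Big)^{\rho_{N+1}}\|\bar v\|_{D_R},\quad
\|\bar v\|_{D_R}\lesssim\|\bar v\|_{D_R\setminus D_{R/2}} .
\end{equation}
Likewise, if $\bar v\in\dot H^1_0(D)$ is harmonic outside $D_R$, then
\begin{equation}\label{ext}
\|\bar v\|_{A_r}\le (r/R)^{2-d-\rho_1}\|\bar v\|_{A_R}\qquad\text{for }r\ge R>1 .
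\end{equation}

\subsection{Assumptions and conventions}

Fix $\nu\in(0,1]$ and $\tilde\nu\ge0$, and set
\[
\mu(r)=r^{1-\nu}\ln^{\tilde\nu}(r+2),\qquad \delta(r)=\frac{\mu(r)}r,\qquad
\ell_\rho(r)=\begin{cases}\ln(r+2)&\text{if }\rho-\nu\in\mathcal S,\\ 1&\text{otherwise.}\end{cases}
\]
Note that $\delta$ is nonincreasing on $[1,\infty)$ up to a constant factor. With $\langle\cdot\rangle$ the expectation, we assume the following throughout.
\begin{itemize}
\item[\textbf{A.1}] The field $a:\R^d\to\R^{d\times d}$ is symmetric, and $\lambda\,\Id\le a\le\lambda^{-1}\Id$.
\item[\textbf{A.2}] There are $\phi_i\in H^1_{\rm loc}$ and $\sigma_{ijk}=-\sigma_{ikj}\in L^2_{\rm loc}$ such that $a(e_i+\nabla\phi_i)=e_i+q_i$, where $q_{ij}=\partial_k\sigma_{ijk}$.
\item[\textbf{A.3}] The pair $\Phi=(\phi,\sigma)$ satisfies $\langle|\Phi(x)-\Phi(y)|^p\rangle^{1/p}\le c_p\,\mu(r)$ for all $p<\infty$, $r\ge1$ and $|x-y|\le r$.
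\end{itemize}
We normalize $\Phi(0)=0$. Apart from the normalization of the ellipticity bounds, and a gauge condition on $\sigma$ that we do not need, these are the assumptions of \cite{JRS}. Stationarity is not required. As recalled in \cite[Sec.~2.2]{JRS}, periodic media have $(\nu,\tilde\nu)=(1,0)$, and the usual short-range random media in the plane have $(\nu,\tilde\nu)=(1,\frac12)$.

Implicit constants may depend on $d,\Sigma,\lambda,\nu,\tilde\nu,(c_p)$, and on fixed indices and exponents. The letter $\C$ denotes a random variable with $\langle\C^p\rangle\lesssim_p1$ for all $p<\infty$. It may depend on deterministic parameters, such as a radius, a point or $\eps$, but the bounds on its moments do not. When an estimate is stated for all solutions or all test functions, $\C$ does not depend on them. We write $\C_*$ if the variable is also independent of the radii involved.

\emph{Dyadic} numbers are $1,2,4,\dots$, and sums over radii run over dyadic numbers. We often use two consequences of Minkowski's inequality. First, $\sum_tw_t\C_t\le\C\sum_tw_t$ for deterministic weights $w_t\ge0$, and similarly for integrals. Second, $\C_t\le\C_*t^\alpha$ for all dyadic $t$, if $\alpha>0$.

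\subsection{Statement of the results}

We call \emph{profile} any of the functions $\tb=\tb_n$ (of degree $\rho=\rho_n$) or $\tb=x_i$ (of degree $\rho=1$). A \emph{corrector} of $\tb$ is a function $\psi\in\bigcap_RH^1(D_R)$ vanishing on $\Gamma$ such that $\nabla\cdot a\nabla(\tb+\psi)=0$ in $D$. The correctors of $\tb_n$ are the corner correctors $\pC_n$, and those of $x_i$ are the Dirichlet correctors $\pD_i$.

\subsubsection{Optimal growth rates and large-scale regularity}

\begin{theorem}\label{T:growth}
There exist corner and Dirichlet correctors such that, for all $n\ge1$ and $r\ge1$,
\begin{equation}\label{growth}
\|\pC_n\|_{A_r}\le\C\,r^{\rho_n-\nu}\ln^{\tilde\nu}(r+2)\,\ell_{\rho_n}(r),\qquad
\|\pD\|_{A_r}\le\C\,r^{1-\nu}\ln^{\tilde\nu}(r+2)\,\ell_1(r).
\end{equation}
If $d=2$, the same bounds hold for $|\pC_n(x)|$ and $|\pD(x)|$ at every $x\in D$, with $r=1+|x|$.
\end{theorem}

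In the plane, $\ell_{\rho_n}=1$ except in two cases: $\nu\omega=\pi$ with $n\ge2$, and $(\nu,\omega)=(1,2\pi)$ with $n\neq2$. Also $\ell_1=1$ unless $\nu=1-\pi/\omega$. For instance, if $a$ is periodic and $\omega\notin\{\pi,2\pi\}$, then $|\pC_n(x)|\lesssim(1+|x|)^{\rho_n-1}$, whatever the slopes of the sides.

We set $u_n=\tb_n+\pC_n$. The next statement extends \cite[Th.~2.2 and Cor.~2.3]{JRS} to cones.

\begin{theorem}\label{T:reg}
Let $N\ge0$. For all $R\ge1$ and $u\in\Ha_a(R)$ there are $\gamma_1,\dots,\gamma_N$ such that, for $1\le r\le R$,
\begin{equation}\label{reg}
|\gamma_n|\le\C_*R^{-\rho_n}\|u\|_{D_R},\qquad
\Big\|u-\sum_{n\le N}\gamma_nu_n\Big\|_{D_r}\le\C_*\Big(\frac rR\Big)^{\rho_{N+1}}\|u\|_{D_R}.
\end{equation}
Almost surely, every $u\in\Ha_a(\infty)$ with $\|u\|_{D_R}=o(R^{\rho_{N+1}})$ lies in the span of $u_1,\dots,u_N$.
\end{theorem}

\subsubsection{Optimal error estimate for the adapted 2-scale expansion}

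Let $d=2$ and $\eps\le\frac12$. Let $f$ be deterministic and vanish outside $D_2\setminus D_1$, with $\|f\|_{W^{2,m}(D)}\le1$ for some $m>2$. Let $u_\eps,\ub\in\dot H^1_0(D)$ solve
\[
-\nabla\cdot a(\cdot/\eps)\nabla u_\eps=\nabla\cdot f=-\Delta\ub\quad\text{in }D.
\]
Write $\ub=\sum\bar\gamma_n\tb_n$ in $D_1$, fix $N\ge0$, and put $\ub_{\rm reg}=\ub-\sum_{n\le N}\bar\gamma_n\tb_n$. The expansion of \cite{JRS}, with coefficients $\gamma\in\R^N$, is
\[
\tilde u_\eps[\gamma]=\big(1+\eps\pD_i(\cdot/\eps)\partial_i\big)\ub_{\rm reg}+\sum_{n\le N}\gamma_n\eps^{\rho_n}u_n(\cdot/\eps).
\]
Define
\[
E(r)=r^{-\nu}\ln^{\tilde\nu+\kappa}(r+2),\qquad \kappa=\begin{cases}1&\text{if }\nu\in\{1,\ \pi/\omega,\ 1-\pi/\omega\},\\0&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{T:err}
Let $\omega\in(0,2\pi]$. There are random coefficients $\gamma^\eps$ with $|\gamma^\eps-\bar\gamma|\le\C E(1/\eps)$ such that, for all $x\in D_1\setminus D_{2\eps}$,
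\begin{equation}\label{err1}
\|\nabla u_\eps-\nabla\tilde u_\eps[\gamma^\eps]\|_{D_\eps(x)}\le\C\,E(|x|/\eps)\,|x|^{\rho_{N+1}-1}.
\end{equation}
If $\rho_N\ge\nu$, then also
\begin{equation}\label{err2}
\|\nabla u_\eps-\nabla\tilde u_\eps[\bar\gamma]\|_{D_\eps(x)}\le\C\,E(1/\eps)\,|x|^{\rho_1-1}.
\end{equation}
\end{theorem}

Estimate \eqref{err2} is \cite[Th.~2.5]{JRS}, under the same condition on $N$, but with the exponent $\tilde\nu+\kappa$ and with the crack included. Estimate \eqref{err1} shows that, for large $N$, the blow-up at the tip disappears once the coefficients are adjusted.

\subsubsection{Lower bounds}

\begin{theorem}\label{T:opt}
In (i)--(iii), the bounds hold for large dyadic $r$, and for every corrector $\psi$ of the given profile with $\|\psi\|_{D_r}=o(r^\rho)$.
\begin{enumerate}
\item[(i)] For every $D,\nu,\tilde\nu$ and $n$, there is a smooth deterministic scalar field $a$ satisfying A.1--A.3 for which $\|\pC_n\|_{A_r}\gtrsim r^{\rho_n}\delta(r)\ell_{\rho_n}(r)$. There is also one for which $\|\pD\|_{A_r}\gtrsim\mu(r)\ell_1(r)$.
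\item[(ii)] Let $\omega=2\pi$. The periodic laminate
\[
a(x)=\begin{pmatrix}1&-\cos x_1\\-\cos x_1&1+\cos^2x_1\end{pmatrix}
\]
satisfies A.1--A.3 with $(\nu,\tilde\nu)=(1,0)$, and $\|\pC_1\|_{A_r}\gtrsim r^{-1/2}\ln r$.
\item[(iii)] Consider a sector of angle $\omega>2\pi$ in the universal cover of $\R^2\setminus\{0\}$. There is a planar field satisfying A.1--A.3 with $(\nu,\tilde\nu)=(1,0)$ whose lift has $\|\pC_1\|_{A_r}\gtrsim r^{-\rho_1}$. Since $-\rho_1>\rho_1-1$, the bound \eqref{growth} fails by a power of $r$.
\item[(iv)] For every $\omega\in(0,2\pi]$, $\nu$, $\tilde\nu$ and $N\ge2$, the estimate \eqref{err2} becomes false if $E$ is replaced by a function that is $o(E)$, or if $\rho_1-1$ is replaced by a larger exponent.
\end{enumerate}
\end{theorem}

\subsection{Discussion}

Our local estimate has a consequence that is unrelated to cones.

\begin{corollary}\label{C:lip}
Let $U\subset\R^d$ be a bounded Lipschitz domain. Let $F\in W^{1,m}(U)$ and $g\in W^{1,q}(\partial U)$ be deterministic, with $m>d$ and $q>2$. If $-\nabla\cdot a(\cdot/\eps)\nabla u_\eps=F=-\Delta\ub$ in $U$ and $u_\eps=\ub=g$ on $\partial U$, then for $\eps\le1$
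\[
\|u_\eps-\ub\|_{L^2(U)}\le\C\,\delta(1/\eps)\big(\|F\|_{W^{1,m}(U)}+\|g\|_{W^{1,q}(\partial U)}\big),
\]
with constants depending also on $U$. For symmetric periodic coefficients the rate is $O(\eps)$.
\end{corollary}

Optimality in Theorem~\ref{T:opt} refers to the class A.1--A.3, and a particular medium may do better. We prove the pointwise bounds and Theorem~\ref{T:err} only for $d=2$. The proof uses that the equation is scalar and symmetric.

\section{Strategy of proof}\label{S:strat}

We repeatedly use the standard 2-scale identity. If $z\in H^1_{\rm loc}$ and $\xi$ is a locally Lipschitz vector field, then
\begin{equation}\label{2s}
\nabla\cdot a\nabla(z+\phi_i\xi_i)=\Delta z+\nabla\cdot h[z,\xi],\qquad
h[z,\xi]=(a-\Id)(\nabla z-\xi)+(a\phi_i-\sigma_i)\nabla\xi_i .
\end{equation}
Indeed, A.2 gives $a\nabla(z+\phi_i\xi_i)=\nabla z+h[z,\xi]+\nabla\cdot(\sigma_i\xi_i)$, and the last term is divergence-free.

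\subsection{Almost harmonicity on one annulus}

Fix a smooth radial $\chi$, equal to $1$ in $B_1$ and supported in $B_2$. Put $\chi_1=\chi$ and $\hat A_1=D_4$. For dyadic $t\ge2$ put $\chi_t=\chi(\cdot/t)-\chi(2\,\cdot/t)$ and $\hat A_t=D_{4t}\setminus\overline{D_{t/4}}$. A \emph{test function} on an open set $U$ is a function $\zeta\in H^1_0(U)\cap C^\infty(U)$ with $\Delta\zeta\in L^2(U)$. Its support may touch $\partial U$.

\begin{proposition}\label{P:one}
Let $t$ be dyadic, and let $e\in\R^d$ and $F\in W^{1,m}(\hat A_t)$, $m>d$, be deterministic. Suppose that $u\in H^1(\hat A_t)$ solves $-\nabla\cdot a\nabla u=F$, with $u=e\cdot x$ on the lateral boundary $\Gamma\cap\partial\hat A_t$. Then, for all test functions $\zeta$ on $D$ supported in ${\rm supp}\,\chi_t$,
\[
\Big|\int(\nabla u\cdot\nabla\zeta-F\zeta)\Big|\le\C\,\delta(t)\Big(\|u\|_{\hat A_t}+t|e|+t^2\|F(t\,\cdot)\|_{W^{1,m}(t^{-1}\hat A_t)}\Big)\,t^{d/2}\|\Delta\zeta\|_{L^2}.
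\]
\end{proposition}

\subsection{Summation over the scales}

The second tool is deterministic and involves only the Laplacian.

\begin{lemma}\label{L:sum}
Let $s_-<s_+$ be consecutive elements of $\mathcal S$ with $s_+>0$, and let $T$ be dyadic or infinite. Let $v$ be $H^1$ on bounded parts of $D_{2T}$ and vanish on $\Gamma$. Assume that
\[
\Big|\int\nabla v\cdot\nabla\zeta\Big|\le m_t\,t^{d/2}\|\Delta\zeta\|_{L^2}
\]
for all dyadic $t\le T$ and all test functions $\zeta$ supported in ${\rm supp}\,\chi_t$. Set $m_t=0$ for $t>T$, and assume $\sum_t m_tt^{-s_+}<\infty$. Then there is a function $V$ on $D$ such that $v-V\in\Ha(T)$ and
\begin{equation}\label{sum}
\|V\|_{A_r}\lesssim\sum_{t\le r}m_t(r/t)^{s_-}+\sum_{t>r}m_t(r/t)^{s_+}\qquad\text{for all }r\ge1 .
\end{equation}
\end{lemma}

\begin{proof}
Define $v_t\in\dot H^1_0(D)$ by $\int\nabla v_t\cdot\nabla\zeta=\int\nabla v\cdot\nabla(\chi_t\zeta)$ for all $\zeta\in\dot H^1_0(D)$. Thus $\Delta v_t=\chi_t\Delta v$.

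Given $g\in C_c^\infty(D_{8t})$, let $\zeta\in\dot H^1_0(D)$ solve $-\Delta\zeta=g$. The energy estimate and Hardy's inequality give $\|\Delta(\chi_t\zeta)\|_{L^2}\lesssim\|g\|_{L^2}$. Hence $|\int v_tg|\lesssim m_tt^{d/2}\|g\|_{L^2}$, that is, $\|v_t\|_{D_{8t}}\lesssim m_t$.

If $t\ge2$, then $v_t\in\Ha(t/2)$. Let $v_t'$ be obtained by subtracting from $v_t$ the terms $c_k\tb_k$ of its expansion with $\rho_k\le s_-$. Put $v_1'=v_1$. By \eqref{sep}, $\|v_t'\|_{D_{2r}}\lesssim m_t(r/t)^{s_+}$ for $r<t$. By \eqref{ext} and the bound on $c_k$ in \eqref{sep}, $\|v_t'\|_{A_r}\lesssim m_t(r/t)^{s_-}$ for $r\ge t$. Here we used $s_-\ge2-d-\rho_1$.

The series $V=\sum_{t\le T}v_t'$ therefore converges in every $L^2(D_r)$. It converges in every $H^1(D_r)$ by Caccioppoli's inequality, applied to the terms with $t\gg r$. It satisfies \eqref{sum}, and $\Delta V=\Delta v$ in $D_T$.
\end{proof}

Here is how the resonances arise. Let $\rho$ be the degree of a profile. Then $\rho-\nu\ge2-d-\rho_1$. For $d\ge3$ this is clear, and for $d=2$ it follows from $\rho,\rho_1\ge\frac12$. So we can choose $s_-\le\rho-\nu<s_+$ in Lemma~\ref{L:sum}. With this choice,
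\begin{equation}\label{res}
m_t\le\C\,t^\rho\delta(t)\ \text{ for all }t\qquad\Longrightarrow\qquad\|V\|_{A_r}\le\C\,r^\rho\delta(r)\,\ell_\rho(r).
\end{equation}
Indeed, both sums in \eqref{sum} are then dominated by their terms with $t\approx r$, unless $s_-=\rho-\nu$. In that case the first sum has $O(\ln(r+2))$ terms, each at most $\C r^\rho\delta(r)$.

\section{Almost harmonicity: Argument for Proposition \ref{P:one}}\label{S:one}

\subsection{The estimate in one patch}

Let $U$ be a bounded Lipschitz domain, and put $d_U=\dist(\cdot,\partial U)$. We use two classical results. They hold for $2\le q\le q_0$, where $q_0>2$ and the constants depend only on $d$, $\lambda$ and the Lipschitz character and size of $U$.
\begin{itemize}
\item[(L)] If $z\in H^1(U)$ is harmonic, then the nontangential maximal function and the area integral of $\nabla z$ have $L^q(\partial U)$ norms $\lesssim\|z\|_{W^{1,q}(\partial U)}$; see \cite{JK,DK,Dah1}.
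\item[(M)] If $w\in H^1_0(U)$ solves $-\nabla\cdot a\nabla w=\nabla\cdot h$, then $\|\nabla w\|_{L^q}\lesssim\|h\|_{L^q}$. For this estimate of Meyers and its local version, see \cite[App.~C]{AKM}.
\end{itemize}
We fix $2<q<q_1\le\min(q_0,m)$, where $q_1$ may be as close to $2$ as we wish.

A \emph{cylinder} is a set which, in suitable orthonormal coordinates, has the form
\[
Z_s=\{|x'|<sr_0,\ 0<x_d-\varphi(x')<sr_0\},\qquad\varphi\text{ Lipschitz}.
\]
Its \emph{bottom} is the part of its boundary where $x_d=\varphi(x')$. A \emph{patch} of $U$ is either a cylinder $Z=Z_1$ such that $Z_2\subset U$ has its bottom in $\partial U$, or a ball whose double lies in $U$. For a ball, $Z_s$ denotes its concentric dilates, and the bottom is empty. In this section, $X$ denotes a generic nonnegative random field with $\sup_x\langle X(x)^p\rangle\lesssim_p1$ for all $p$.

\begin{lemma}\label{L:patch}
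Let $Z$ be a patch of $U$, and let $0<\delta\le1$. Assume A.1, A.2, and $|\Phi|\le\delta X$ within distance $2$ of $U$. Let $W$ be deterministic with $\int_Zd_UW^2\le1$. Consider any $u,\ub\in H^1(U)$ and $F$ with
\begin{gather*}
u-\ub\in H^1_0(U),\qquad-\nabla\cdot a\nabla u=-\Delta\ub=F,\\
\|F\|_{W^{1,m}(U)}+\|\ub\|_{W^{1,q_1}(\partial U)}\le1,\qquad|\nabla^2\ub|\le W\ \text{ in }Z.
\end{gather*}
Then, for all test functions $\zeta$ on $U$ that vanish near $\overline{U\setminus Z}$,
\[
\Big|\int\nabla(u-\ub)\cdot\nabla\zeta\Big|\le\C\,\delta\,\|\Delta\zeta\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Normalize $\|\Delta\zeta\|_{L^2}=1$. Step 1 isolates the critical term, Step 2 exhibits its structure, and Step 3 estimates it.

\step{Step 1: Duality.}
Put $\bar P=|\nabla\ub|+d_U|\nabla^2\ub|+d_U^2|\nabla^3\ub|$ and $P=|\nabla\zeta|+d_U|\nabla^2\zeta|$. Write each of $\ub$ and $\zeta$ as a harmonic function plus a Newtonian potential. The potentials are bounded in $W^{3,m}$ and $H^2$, respectively. Then (L), interior estimates for harmonic functions and the trace inequality give
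\begin{equation}\label{layer}
\int_{\{d_U<t\}}(\bar P^{q_1}+P^2)\lesssim t\quad\text{for all }t>0,\qquad\int_Ud_U\big(|\nabla^2\ub|^2+|\nabla^2\zeta|^2\big)\lesssim1 .
\end{equation}
Let $\varpi=\delta/(\delta+d_U)$, and let $\beta,p>1$. If $Q\ge0$ satisfies $\int_{\{d_U<t\}}Q^p\lesssim t$ for all $t$, then H\"older's inequality gives
\begin{equation}\label{hol}
\int_UXQ\varpi^\beta\lesssim\sum_{k\ge0}2^{-k\beta}\Big(\int_{\{d_U<2^k\delta\}}X^{p'}\Big)^{1/p'}(2^k\delta)^{1/p}\le\C\delta,
\end{equation}
with $\C$ independent of $Q$.

Let $\bar\eta$ and $\eta$ be piecewise linear functions of $d_U$, rising from $0$ to $1$ on $[\delta,2\delta]$ and on $[3\delta,4\delta]$, respectively. Set
\[
\bar\xi=\bar\eta\nabla\ub,\quad\xi=\eta\nabla\zeta,\quad\bar h=h[\ub,\bar\xi],\quad h=h[\zeta,\xi],\quad w=u-\ub-\phi_i\bar\xi_i\in H^1_0(U).
\]
By \eqref{2s}, $-\nabla\cdot a\nabla w=\nabla\cdot\bar h$. Test this equation with $\zeta+\phi_j\xi_j$, and test \eqref{2s} for $(\zeta,\xi)$ with $w$. This yields
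\begin{equation}\label{dual}
-\int\nabla(u-\ub)\cdot\nabla\zeta=\underbrace{\int\bar h\cdot(e_j+\nabla\phi_j)\xi_j}_{=:I}+\int\bar h\cdot h'+\int h\cdot\nabla w+\int\phi_i\bar\xi_i\Delta\zeta,
\end{equation}
where $h'=\nabla\zeta-\xi+\phi_j\nabla\xi_j$. The last integral is at most $\C\delta$ in absolute value, by H\"older's inequality. Moreover, $|\bar h|\le X\bar P\varpi$ and $|h|+|h'|\le XP\varpi$. Since $1<q'<2<q<q_1$, we deduce from \eqref{layer}, \eqref{hol} and (M) that
\[
\|\bar h\|_{L^q}+\|\nabla w\|_{L^q}\le\C\delta^{1/q},\qquad\|h\|_{L^{q'}}+\|h'\|_{L^{q'}}\le\C\delta^{1/q'}.
\]
It remains to show $|I|\le\C\delta$.

\step{Step 2: A skew-symmetric, divergence-free tensor.}
Define
\[
K_{ijk}=\phi_i(\delta_{jk}+q_{jk})-\phi_j(\delta_{ik}+q_{ik})+\sigma_{jik}-\sigma_{ijk}.
\]
Then $K_{ijk}=-K_{jik}$. By A.2 and the symmetry of $a$,
\[
\partial_kK_{ijk}=(e_i+\nabla\phi_i)\cdot a(e_j+\nabla\phi_j)-(e_j+\nabla\phi_j)\cdot a(e_i+\nabla\phi_i)=0 .
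\]
On the support of $\xi$ we have $\bar\eta=1$. Using the symmetry of $a$ again, we find there
\begin{align*}
\bar h\cdot(e_j+\nabla\phi_j)&=\big(\phi_i(\delta_{jk}+q_{jk})-\sigma_{ijk}+\sigma_{ikl}\partial_l\phi_j\big)\partial_{ik}\ub\\
&=\big(K_{ijk}+\partial_l(\phi_j\sigma_{ikl})\big)\partial_{ik}\ub-\phi_jF .
\end{align*}
The second line uses $\sigma_{ikl}\partial_l\phi_j=\partial_l(\phi_j\sigma_{ikl})-\phi_jq_{ik}$ and $\sigma_{jik}\partial_{ik}\ub=0$.

Let $\Xi_{ijk}=\xi_j\partial_{ik}\ub$, so that $\delta^2|\nabla\Xi|\lesssim\bar PP\varpi^2$. Let $\hat K$ be the convolution of $K$ with a standard radial mollifier supported in $B_\delta$. The De Giorgi--Nash and Caccioppoli estimates for $x_i+\phi_i$ in $B_{2\delta}(x)$ give $\alpha>0$ such that
\[
\sup_{B_\delta(x)}|\phi|\le\delta X(x),\qquad\|\nabla\phi\|_{B_{\tau\delta}(x)}\le\tau^{\alpha-1}X(x)\quad\text{for }0<\tau\le1 .
\]
Consequently $|\hat K|\le\delta X$ and $\int_0^1\fint_{B_{\tau\delta}(x)}|K|\,d\tau\le\delta X(x)$. Moving the mollifier onto $\Xi$, we get
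\[
\Big|\int(K-\hat K)_{ijk}\Xi_{ijk}\Big|+\Big|\int\phi_j\sigma_{ikl}\partial_l\Xi_{ijk}\Big|\le\int X\delta^2|\nabla\Xi|\overset{\eqref{hol}}{\le}\C\delta .
\]
Also $|\int\phi_j\xi_jF|\le\C\delta$. Thus it suffices to bound
\[
J=\int\hat K_{ijk}\,\partial_{ik}\ub\;\eta\,\partial_j\zeta,
\]
where $\hat K$ is smooth, skew-symmetric in $(i,j)$, and divergence-free in $k$. If $Z$ is a ball, then $d_U\gtrsim1$ on $Z$, and $|J|\le\C\delta$ by H\"older's inequality.

\step{Step 3: Estimate of $J$ in a cylinder.}
Use the coordinates $(x',y)$, where $y=x_d-\varphi(x')$ is comparable to $d_U$ in $Z$. For $|x'|<r_0$ put
\[
\mathcal N=\sup_{0<y<r_0}|\nabla\zeta|,\qquad\mathcal G=\Big(\int_0^{r_0}y|\nabla^2\ub|^2dy\Big)^{1/2},\qquad\mathcal G'=\Big(\int_0^{r_0}y|\nabla\xi|^2dy\Big)^{1/2}.
\]
For harmonic functions, the vertical square function is dominated by the area integral. So the decomposition of Step 1, together with (L) and \eqref{layer}, gives
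\begin{equation}\label{sq}
\|\mathcal N\|_{L^2}+\|\mathcal G'\|_{L^2}+\|\mathcal G\|_{L^{q_1}}\lesssim1 .
\end{equation}

We omit the indices $(i,j)$ and write $\hat K=(\hat K',\hat K_d)$. For an $\R^{d-1}$-valued field $S$, let $\rot S=(\partial_dS,-\nabla'\cdot S)$, with derivatives taken in the variables $x$. Introduce a vertical primitive and the flux through the bottom:
\[
S(x)=\int_{\varphi(x')}^{x_d}\hat K'(x',s)\,ds,\qquad g(x')=\mathbf 1_{\{|x'|<r_0\}}\,\hat K(x',\varphi(x'))\cdot(-\nabla\varphi(x'),1).
\]
Since $\hat K$ is divergence-free, $\hat K=\rot S+ge_d$ in $Z$. Furthermore, $|S|\le y\delta X$ and $\|g\|_{L^p}\le\C\delta$ for all $p<\infty$.

Next let $g_y=e^{y^2\Delta'}g$ and $\Theta(x',y)=-2\int_0^ys\nabla'g_s\,ds$. At fixed $y$ we have $\nabla'\cdot\Theta=g-g_y$. Viewing $\Theta$ and $g_y$ as functions of $x$, the chain rule gives
\begin{equation}\label{split}
\hat K=\rot(S-\Theta)+\big(\partial_y\Theta,\nabla\varphi\cdot\partial_y\Theta\big)+g_ye_d .
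\end{equation}
Let
\[
\mathcal M(x')=\sup_{y>0}\big(|g_y|+y|\nabla'g_y|\big)+\Big(\int_0^\infty y|\nabla_{x',y}g_y|^2dy\Big)^{1/2}.
\]
The Hardy--Littlewood and Littlewood--Paley inequalities \cite[Ch.~I--II]{Stein} give $\|\mathcal M\|_{L^p}\lesssim\|g\|_{L^p}\le\C\delta$ for $1<p<\infty$. Note also that $|\Theta|\le2y\mathcal M$. Let $J_1,J_2,J_3$ be the contributions to $J$ of the three terms of \eqref{split}.

In $J_1$ we integrate by parts. The third derivatives of $\ub$ cancel, because $\rot$ has a skew-symmetric structure. Therefore
\[
|J_1|\lesssim\int_Z(|S|+|\Theta|)|\nabla^2\ub||\nabla\xi|\lesssim\delta\Big(\int_ZyX^2W^2\Big)^{1/2}\|\mathcal G'\|_{L^2}+\int\mathcal M\mathcal G\mathcal G'\,dx'.
\]
Since $W$ is deterministic, $\int_ZyX^2W^2\le\C$.

In $J_2$ we use $|\partial_y\Theta|=2y|\nabla'g_y|$ and the Cauchy--Schwarz inequality in $y$. This gives $|J_2|\lesssim\int\mathcal M\mathcal G\mathcal N\,dx'$.

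In $J_3$ we move $\partial_j$ off $\zeta$. The term $(g_y)_{ij}\partial_{ijd}\ub$ vanishes because $g_y$ is skew-symmetric in $(i,j)$. Hence
\[
J_3=-\int\zeta\,\partial_j\big(\eta\,(g_y)_{ij}\big)\,\partial_{id}\ub .
\]
Now $|\zeta|\le y\mathcal N$ and $|\nabla(\eta g_y)|\lesssim|\nabla_{x',y}g_y|+\mathcal My^{-1}\mathbf 1_{\{y\approx\delta\}}$. So $|J_3|\lesssim\int\mathcal M\mathcal G\mathcal N\,dx'$ as well.

Finally, H\"older's inequality with $\frac1p+\frac1{q_1}+\frac12=1$ and \eqref{sq} give $|J|\le\C\delta$.
\end{proof}

\subsection{Proofs of Corollary \ref{C:lip} and Proposition \ref{P:one}}

The rescaled field $a(t\,\cdot)$ has the correctors $t^{-1}\Phi(t\,\cdot)$. By A.3, these satisfy the hypothesis of Lemma~\ref{L:patch} on bounded sets, with $\delta=\min(1,\delta(t))$. Also, on a bounded set, multiplying a test function by a smooth cut-off increases $\|\Delta\zeta\|_{L^2}$ at most by a constant factor.

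\begin{proof}[Proof of Corollary \ref{C:lip}]
Take $q_1$ no larger than the exponent $q$ of the statement. Since $\ub$ is deterministic, \eqref{layer} allows us to take $W=|\nabla^2\ub|$ after normalizing the data. By a partition of unity, $|\int(u_\eps-\ub)\Delta\zeta|\le\C\delta(1/\eps)\|\Delta\zeta\|_{L^2}$ for all test functions on $U$. Here $\Delta\zeta$ can be any function in $C_c^\infty(U)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:one}]
For $t=1$ it suffices to write $\int\nabla u\cdot\nabla\zeta=-\int(u-e\cdot x)\Delta\zeta$. For $t\ge2$ we rescale the annulus to unit size. By a partition of unity, we may assume that $\zeta$ is supported in a single patch $Z_1$, where $Z_4\subset D_3\setminus D_{1/3}$ has its bottom in $\Gamma$. For the crack, the partition is taken in polar coordinates, so that each side has its own patches.

For $s\in(2,3)$, let $\ub_s$ solve $-\Delta\ub_s=F$ in $Z_s$ with $\ub_s=u$ on $\partial Z_s$. Put $M_0=|e|+\|F\|_{W^{1,m}}$ and $M_s=M_0+\|u\|_{W^{1,q_1}(\partial Z_s)}$. On the bottom, $u$ is affine. So Fubini's theorem and the Caccioppoli and Meyers estimates give
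\begin{equation}\label{fub}
\Big(\int_2^3M_s^{q_1}\,ds\Big)^{1/q_1}\lesssim M_0+\|u\|_{L^2(Z_4)} .
\end{equation}

We need a deterministic majorant of $|\nabla^2\ub_s|/M_s$. Let $\mathcal B$ be the Hilbert space of harmonic functions in $H^1(Z_2)$ that vanish on the bottom, and let $(z_k)$ be an orthonormal basis of it. Point evaluations in $Z_{3/2}$ are uniformly bounded on $\mathcal B$, so $\sum_kz_k^2\lesssim1$ in $Z_{3/2}$. Caccioppoli's inequality, and (L) with $q=2$ on a suitable intermediate $Z_{s'}$, give $\int_{Z_1}d_{Z_2}|\nabla^2z_k|^2\lesssim\int_{Z_{3/2}}z_k^2$. Hence $W_0=(\sum_k|\nabla^2z_k|^2)^{1/2}$ satisfies
\[
\int_{Z_1}d_{Z_2}W_0^2\lesssim1,\qquad|\nabla^2z|\le W_0\|z\|_{H^1(Z_2)}\quad\text{for all }z\in\mathcal B .
\]
Let $\ub_0$ be the deterministic solution of $-\Delta\ub_0=F$ in $Z_2$ with $\ub_0=e\cdot x$ on $\partial Z_2$. Then $\ub_s-\ub_0\in\mathcal B$ has norm $\lesssim M_s$. Therefore $|\nabla^2\ub_s|\lesssim M_sW$ in $Z_1$, where $W=W_0+|\nabla^2\ub_0|/M_0$, and $W=W_0$ if $M_0=0$. By \eqref{layer}, $\int_{Z_1}d_{Z_s}W^2\lesssim1$.

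The domains $Z_s$ have a uniform Lipschitz character. Lemma~\ref{L:patch} with $U=Z_s$ thus gives, for almost every $s$,
\[
\Big|\int(\nabla u\cdot\nabla\zeta-F\zeta)\Big|\le\C_s\,\delta(t)M_s\|\Delta\zeta\|_{L^2}.
\]
We integrate over $s\in(2,3)$ and conclude by H\"older's inequality and \eqref{fub}.
\end{proof}

\section{Correctors with a suboptimal rate and conditional regularity}\label{S:rough}

This section adapts to cones the scheme of \cite[Sec.~4 and 5]{JRS}, which goes back to \cite{AL,FO}. We call a corrector $\psi$ of a profile of degree $\rho$ \emph{admissible} if $\|\psi\|_{D_r}\le\C_*r^{\rho-\alpha}$ for some $\alpha>0$ and all $r\ge1$.

\begin{lemma}\label{L:iter}
Let $\rho_N<\rho'<\rho_{N+1}$. Suppose that $\tb_1,\dots,\tb_N$ have admissible correctors $\pC_n$, and let $u_n=\tb_n+\pC_n$. Then \eqref{reg} holds with $\rho'$ in place of $\rho_{N+1}$.
\end{lemma}

\begin{proof}
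\emph{Harmonic approximation.} Let $r\ge4$ and $u\in\Ha_a(r)$, and let $T$ be the largest dyadic number not exceeding $r/4$. Local boundedness of solutions gives $\|u\|_{\hat A_t}\lesssim\|u\|_{D_r}$ for $t\le T$. Let $0<\alpha<\min(\nu,\rho_1)$. By Proposition~\ref{P:one}, we can apply Lemma~\ref{L:sum} to $u$ with $m_t=\C_*t^{-\alpha}\|u\|_{D_r}$ and $(s_-,s_+)=(2-d-\rho_1,\rho_1)$. We get $\|V\|_{A_s}\le\C_*s^{-\alpha}\|u\|_{D_r}$ for all $s\ge1$. Hence $\ub=u-V\in\Ha(r/8)$ satisfies
\[
\|u-\ub\|_{D_{r/8}}\le\C_*r^{-\alpha}\|u\|_{D_r}.
\]

\emph{One step.} Let $\gamma_1,\dots,\gamma_N$ be the first coefficients of $\ub$. After decreasing $\alpha$, \eqref{sep} and admissibility give, for $\vartheta\le\frac18$,
\[
\Big\|u-\sum_{n\le N}\gamma_nu_n\Big\|_{D_{\vartheta r}}\le\big(C\vartheta^{\rho_{N+1}}+\C_*\vartheta^{-d/2}r^{-\alpha}\big)\|u\|_{D_r}.
\]
Fix $\vartheta$ such that $C\vartheta^{\rho_{N+1}}\le\frac12\vartheta^{\rho'}$. There is a radius $4\le r_*\le\C_*$ such that, for $r\ge r_*$, the bracket is at most $\vartheta^{\rho'}$ and $|\gamma_n|\lesssim r^{-\rho_n}\|u\|_{D_r}$.

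\emph{Iteration.} Start from $v_0=u\in\Ha_a(R)$. As long as $\vartheta^jR\ge r_*$, the previous step gives $v_{j+1}=v_j-\sum_n\gamma_n^ju_n$ with
\[
\|v_{j+1}\|_{D_{\vartheta^{j+1}R}}\le\vartheta^{(j+1)\rho'}\|u\|_{D_R},\qquad|\gamma_n^j|\lesssim\vartheta^{j(\rho'-\rho_n)}R^{-\rho_n}\|u\|_{D_R}.
\]
Set $\gamma_n=\sum_j\gamma_n^j$. These sums are geometric, and $\|u_n\|_{D_r}\le\C_*r^{\rho_n}$. So the terms with $j\ge k$ contribute at most $\C_*\vartheta^{k\rho'}\|u\|_{D_R}$ on $D_{\vartheta^kR}$. This proves the claim for $r\ge r_*$. The radii $1\le r<r_*$ cost only a power of $r_*$.
\end{proof}

\begin{lemma}\label{L:rough}
Every profile has an admissible corrector.
\end{lemma}

\begin{proof}
Let $\tb$ have degree $\rho$. By induction, we may assume that all $\tb_k$ with $\rho_k<\rho$ have admissible correctors.

Put $d_D=\dist(\cdot,\Gamma)$, $l(x)=(1+|x|)^{1-\nu/2}$ and $\eta=\min(1,(d_D/l-1)_+)$. Let $\xi=\eta\nabla\tb$ and $h=h[\tb,\xi]$. Then
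\[
|h|\lesssim\mathbf 1_{\{d_D<2l\}}|\nabla\tb|+l^{-1}|\Phi|\big(|\nabla\tb|+d_D|\nabla^2\tb|\big).
\]
The last bracket is homogeneous of degree $\rho-1$ and belongs to $L^2(D_2)$. The set $\{d_D<2l\}$ fills a fraction $O(t^{-\nu/2})$ of $A_t$, and $\nabla\tb\in L^{q_1}(A_2)$ by Meyers' estimate. Together with A.3, this gives an exponent $\beta\in(0,\rho)\setminus\mathcal S$ such that
\[
t\|h\|_{A_t}+\|\phi_i\xi_i\|_{A_t}\le\C_*t^\beta\qquad\text{for all dyadic }t .
\]
Choose $N$ and $\rho'$ with $\rho_N<\beta<\rho'<\rho_{N+1}$.

Let $w_t\in\dot H^1_0(D)$ solve $-\nabla\cdot a\nabla w_t=\nabla\cdot(\mathbf 1_{A_t}h)$. The energy estimate and Hardy's inequality give $\|w_t\|_{D_r}\le\C_*t^\beta$ for $r\ge t$. For $t\ge2$ we have $w_t\in\Ha_a(t)$. Let $w_t'$ be $w_t$ minus the combination of $u_1,\dots,u_N$ given by Lemma~\ref{L:iter}, and put $w_1'=w_1$. Then
\[
\|w_t'\|_{D_r}\le\C_*t^\beta(r/t)^{\rho'}\quad(1\le r\le t),\qquad\|w_t'\|_{D_r}\le\C_*t^\beta(r/t)^{\rho_N}\quad(r\ge t).
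\]
As in Lemma~\ref{L:sum}, $w=\sum_tw_t'$ converges in every $H^1(D_r)$. It solves $-\nabla\cdot a\nabla w=\nabla\cdot h$, and $\|w\|_{D_r}\le\C_*r^\beta$. By \eqref{2s}, $\psi=\phi_i\xi_i+w$ is an admissible corrector.
\end{proof}

\section{Optimal growth rates: Proofs of Theorems \ref{T:growth} and \ref{T:reg}}\label{S:growth}

\subsection{Averaged estimates and regularity}

\begin{proof}[Proof of \eqref{growth}]
Let $\tb$ be a profile of degree $\rho$. By induction, assume that correctors $\pC_k$ satisfying \eqref{growth} have been constructed whenever $\rho_k<\rho$. Let $\psi$ be an admissible corrector of $\tb$.

Apply Proposition~\ref{P:one} to $u=\tb+\psi$. Since $\tb$ is harmonic, $\psi$ satisfies the hypothesis of Lemma~\ref{L:sum} with $T=\infty$ and $m_t=\C t^\rho\delta(t)$. By \eqref{res},
\[
\psi=\bar v+V,\qquad\bar v\in\Ha(\infty),\qquad\|V\|_{A_r}\le\C r^\rho\delta(r)\ell_\rho(r).
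\]
Almost surely $\|\bar v\|_{A_r}=o(r^\rho)$. So \eqref{sep} gives $\bar v=\sum_{\rho_k<\rho}c_k\tb_k$, with $|c_k|\lesssim\|\bar v\|_{D_2}\le\C_*$. The function
\[
\psi-\sum_{\rho_k<\rho}c_ku_k=V-\sum_{\rho_k<\rho}c_k\pC_k
\]
is again a corrector of $\tb$, and it satisfies \eqref{growth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:reg}]
The correctors just constructed are admissible. Choose $M>N$ with $\rho_M<\rho_{M+1}$, and apply Lemma~\ref{L:iter} with $M$ in place of $N$. For $N<n\le M$ we have $\|\gamma_nu_n\|_{D_r}\le\C_*(r/R)^{\rho_{N+1}}\|u\|_{D_R}$, so these terms can be moved into the remainder. This proves \eqref{reg}.

If $\|u\|_{D_R}=o(R^{\rho_{N+1}})$, let $R\to\infty$ in \eqref{reg}. It follows that $u$ lies in the span of $u_1,\dots,u_N$ on each $D_r$. For large $r$ these functions are linearly independent on $D_r$, by admissibility. Hence the coefficients do not depend on $r$.
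\end{proof}

\subsection{Localization in the plane}

Let $d=2$. For a half-plane $\HH$, write $\HH_r(x)=\HH\cap B_r(x)$ and $d_\HH=\dist(\cdot,\partial\HH)$. Our assumptions are invariant under translations and rotations. So the results proved so far apply to $\HH$, with any boundary point as vertex. In this case $\rho_1=1$ and $\ell_1=1$.

By \eqref{growth}, $\HH$ has Dirichlet correctors $\pH$. By the Liouville principle with $N=0$, they do not depend on the choice of vertex. Therefore, for $x\in\HH$,
\begin{equation}\label{half}
\|\pH\|_{\HH_s(x)}\le\C\mu(s)\qquad\text{if }s\ge\max(1,d_\HH(x)/4).
\end{equation}
Moreover, if $z$ is $a$-harmonic in $\HH_s(x)$ and vanishes on $\partial\HH\cap B_s(x)$, then
\begin{equation}\label{lip}
\|\nabla z\|_{\HH_r(x)}\le\C\|\nabla z\|_{\HH_s(x)}\qquad\text{for }1\le r\le s .
\end{equation}
For $x\in\partial\HH$, this is \eqref{reg} with $N=0$, combined with the Caccioppoli and Poincar\'e inequalities. For $s\le d_\HH(x)$, it is the mean-value property of \cite[Th.~1]{GNO}. That property is deterministic. It holds above any radius beyond which $r^{-1}\inf_c\|\Phi-c\|_{B_r(x)}$ stays below a constant $c(\lambda)>0$, and by A.3 there is such a radius bounded by $\C$. The general case follows by combining these two cases at the scale $d_\HH(x)$.

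The next lemma uses the form of the error equation from \cite{KLS2}, which involves only the whole-space flux corrector. This is what allows us to treat cracks.

\begin{lemma}\label{L:loc}
Let $L\ge2$ be dyadic, and let $x\in\HH$ with $d_\HH(x)\le L$. Let $\ub\in W^{2,\infty}(\HH_L(x))$ and $\Lambda=\|\nabla^2\ub\|_{L^\infty}$. Suppose that $u\in H^1(\HH_L(x))$ solves $\nabla\cdot a\nabla u=\Delta\ub$, with $u=\ub$ on $\partial\HH\cap B_L(x)$. Then $w=u-\ub-\pH_i\partial_i\ub$ satisfies, for dyadic $r\le L/2$,
\begin{align}
\|\nabla w\|_{\HH_r(x)}&\le\C\Big(L^{-1}\|w\|_{\HH_L(x)}+\Lambda\sum_{r\le s\le L}\mu(s)\Big),\label{loc1}\\
\|w\|_{\HH_1(x)}&\le\C\big(\|w\|_{\HH_L(x)}+\Lambda L\mu(L)\big).\label{loc2}
\end{align}
\end{lemma}

\begin{proof}
All balls are centered at $x$, and in this proof we normalize $\Phi(x)=0$. The boundary layer $\pB=\phi-\pH$ is $a$-harmonic in $\HH$. For dyadic $s\le L$, set $c_s=0$ if $s\ge d_\HH(x)/4$, and $c_s=\fint_{B_s}\pH$ otherwise. Then
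\begin{equation}\label{anch}
\|\pH-c_s\|_{\HH_{2s}}+\|\pB+c_s\|_{\HH_{2s}}\le\C\mu(s).
\end{equation}
In the first case this follows from \eqref{half} and A.3. In the second case, \eqref{lip}, Caccioppoli's inequality and \eqref{half} give $\|\nabla\pB\|_{B_{2s}}\le\C\delta(d_\HH(x))\le\C\delta(s)$, and we conclude by Poincar\'e's inequality and A.3. In particular, $|c_s-c_{2s}|\le\C\mu(s)$.

Let $w_s=u-\ub-(\pH-c_s)_i\partial_i\ub$, so that $w_L=w$. The computation leading to \eqref{2s} gives
\[
-\nabla\cdot a\nabla w_s=\nabla\cdot\big((a(\pH-c_s)_i-\sigma_i)\nabla\partial_i\ub\big)-a\nabla\pB_i\cdot\nabla\partial_i\ub .
\]
To handle the last term, use the weight $\mathfrak d=\min(s,d_\HH)$. The Hardy and Poincar\'e inequalities give $\|\zeta/\mathfrak d\|_{\HH_s}\lesssim\|\nabla\zeta\|_{\HH_s}$ for $\zeta\in H^1_0(\HH_s)$. Caccioppoli's inequality, with a cut-off containing the factor $\mathfrak d$, gives $\|\mathfrak d\nabla\pB\|_{\HH_s}\lesssim\|\pB+c_s\|_{\HH_{2s}}$.

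Let $z_s$ be the $a$-harmonic function in $\HH_s$ with the same trace as $w_s$. The energy estimate and \eqref{anch} yield
\[
\|\nabla(w_s-z_s)\|_{\HH_s}\le\C\Lambda\mu(s),\qquad\text{hence}\qquad\|\nabla(z_s-z_{2s})\|_{\HH_s}\le\C\Lambda\mu(s).
\]
If $B_s$ meets $\partial\HH$, then $c_s=c_{2s}=0$, so $z_s$ and $z_{2s}$ vanish on $\partial\HH\cap B_s$. Thus \eqref{lip} applies to every term of $z_r=z_L+\sum_{r\le s\le L/2}(z_s-z_{2s})$. Moreover,
\[
\|\nabla z_L\|_{\HH_{L/2}}\lesssim L^{-1}\|z_L\|_{\HH_L}\lesssim L^{-1}\|w\|_{\HH_L}+\C\Lambda\mu(L),\qquad|\nabla(w-w_r)|\lesssim\Lambda|c_r| .
\]
This proves \eqref{loc1}. Finally, Poincar\'e's inequality on the convex sets $\HH_r$ gives $\|w\|_{\HH_1}\lesssim\|w\|_{\HH_L}+\sum_{r\le L/2}r\|\nabla w\|_{\HH_r}$. Since $\sum_rr\sum_{r\le s\le L}\mu(s)\lesssim L\mu(L)$, we obtain \eqref{loc2}.
\end{proof}

There is $C_\omega$ with the following property. For $x\in D$ with $|x|\ge C_\omega$, we can find a dyadic $L\in[2,|x|/2]$ comparable to $|x|$, and a half-plane $\HH\ni x$, such that
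\begin{equation}\label{geom}
d_\HH(x)\le L,\qquad\HH_L(x)\subset D,\qquad\partial\HH\cap B_L(x)\subset\Gamma .
\end{equation}
If $B_L(x)\subset D$, take $\partial\HH$ tangent to this ball. Otherwise, take the line containing the nearest side.

\begin{proof}[Proof of the pointwise bounds in Theorem \ref{T:growth}]
Let $\psi$ be the corrector of $\tb$ constructed above. For $|x|\le C_\omega$, local boundedness gives $|\psi(x)|\le\C$. Otherwise choose $\HH$ and $L$ as in \eqref{geom}, and apply \eqref{loc2} with $u=\tb+\psi$, $\ub=\tb$ and $\Lambda\lesssim|x|^{\rho-2}$. By \eqref{half},
\[
\|\psi\|_{\HH_1(x)}\le\C\big(\|\psi\|_{\HH_L(x)}+|x|^{\rho-1}\mu(L)\big).
\]
Since $-\nabla\cdot a\nabla\psi=\nabla\cdot a\nabla\tb$, De Giorgi's estimate gives $|\psi(x)|\lesssim\|\psi\|_{\HH_1(x)}+|x|^{\rho-1}$. We conclude by \eqref{growth}.
\end{proof}

\section{The adapted 2-scale expansion: Proof of Theorem \ref{T:err}}\label{S:err}

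Put $R=1/\eps$, $u=u_\eps(\cdot/R)$, $U=\ub(\cdot/R)$ and $U_{\rm reg}=\ub_{\rm reg}(\cdot/R)$. The list of resonances after Theorem~\ref{T:growth} shows that
\begin{equation}\label{E}
\delta(r)\ell_{\rho_n}(r)+\delta(r)\ell_1(r)+r^{-1}\sum_{s\le r}\mu(s)\lesssim E(r).
\end{equation}
The last sum produces a logarithm only if $\nu=1$.

\step{Step 1: The error at the macroscopic scale.}
We claim that
\begin{equation}\label{macro}
\|u-U\|_{A_r}\le\C\,\delta(R)\,\ell_{\rho_1}(R)\qquad\text{for }r\approx R .
\end{equation}
The energy estimate and Hardy's inequality give $\|u\|_{D_t}+\|U\|_{D_t}\lesssim1$ for $t\ge R$. By \eqref{reg} with $N=0$, $\|u\|_{D_t}\le\C_*(t/R)^{\rho_1}$ for $1\le t\le R$. The right-hand side of the equation vanishes in $\hat A_t$ unless $t\approx R$. By Proposition~\ref{P:one}, we can therefore apply Lemma~\ref{L:sum} to $u-U$, with
\[
T=\infty,\qquad s_\pm=\pm\rho_1,\qquad m_t=\C\,\delta(t)\min(1,t/R)^{\rho_1}.
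\]
The harmonic function $u-U-V$ is $o(r^{\rho_1})$ on $A_r$, so it vanishes by \eqref{sep}. For $r\approx R$, \eqref{sum} gives
\[
\|u-U\|_{A_r}\le\C\sum_{t\le R}\delta(t)(t/R)^{2\rho_1}+\C\delta(R).
\]
This is \eqref{macro}, because $2\rho_1\ge\nu$, with equality exactly when $\rho_1-\nu\in\mathcal S$.

\step{Step 2: Choice of the coefficients.}
We find $\gamma_n$ such that $\gamma_n^\eps:=R^{\rho_n}\gamma_n$ satisfies $|\gamma_n^\eps-\bar\gamma_n|\le\C E(R)$, and
\begin{equation}\label{all}
\Big\|u-\sum_{n\le N}\gamma_nu_n-U_{\rm reg}\Big\|_{A_r}\le\C\,(r/R)^{\rho_{N+1}}E(r)\qquad\text{for }1\le r\lesssim R .
\end{equation}
For $R\le64$ this is trivial, with $\gamma^\eps=\bar\gamma$. Otherwise, let $T$ be the largest dyadic number not exceeding $R/4$. All sums below run over $n\le N$.

Theorem~\ref{T:reg} gives $v=u-\sum\gamma_n'u_n$, with $|\gamma_n'|\le\C_*R^{-\rho_n}$ and $\|v\|_{D_r}\le\C_*(r/R)^{\rho_{N+1}}$ for $1\le r\le R$. By Proposition~\ref{P:one} and \eqref{res}, $v=\bar v+V$, where $\bar v\in\Ha(T)$ and $\|V\|_{A_r}$ is bounded by the right-hand side of \eqref{all}. The coefficients $c_n$ of $\bar v$ satisfy $|c_n|\lesssim\|\bar v\|_{D_2}\le\C R^{-\rho_{N+1}}$. Set
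\[
\gamma_n=\gamma_n'+c_n,\qquad\bar v'=\bar v-\sum c_n\tb_n,\qquad V'=V-\sum c_n\pC_n .
\]
Then $u=\sum\gamma_nu_n+\bar v'+V'$ and $|\gamma_n|\le\C R^{-\rho_n}$. By \eqref{growth}, $V'$ obeys the same bound as $V$. Consider
\[
H:=\sum(\gamma_n-R^{-\rho_n}\bar\gamma_n)\tb_n+(\bar v'-U_{\rm reg})=(u-U)-V'-\sum\gamma_n\pC_n .
\]
The first expression shows that $H\in\Ha(T)$ and displays its first $N$ coefficients. The second gives $\|H\|_{A_{T/2}}\le\C E(R)$, by \eqref{macro} and \eqref{growth}. Hence \eqref{sep} yields
\[
|\gamma_n^\eps-\bar\gamma_n|\le\C E(R),\qquad\|\bar v'-U_{\rm reg}\|_{D_r}\le\C(r/R)^{\rho_{N+1}}E(R)\quad\text{for }r\le T .
\]
Since $E(R)\lesssim E(r)$, this proves \eqref{all} for $r\le T/2$. For $r\approx R$, write the function in \eqref{all} as $(u-U)-\sum(\gamma_n-R^{-\rho_n}\bar\gamma_n)\tb_n-\sum\gamma_n\pC_n$ and estimate each term.

\step{Step 3: Localization.}
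Let $2\le|x|\le R$ and $M=(|x|/R)^{\rho_{N+1}}$. By \eqref{sep} and Schauder estimates, $|\nabla^lU_{\rm reg}|\lesssim M|x|^{-l}$ in $D_{|x|/2}(x)$ for $l\le2$. Estimate \eqref{err1} is the rescaled form of
\begin{equation}\label{goal}
\|\nabla\mathcal R\|_{D_1(x)}\le\C M|x|^{-1}E(|x|),\qquad\mathcal R:=u-\sum\gamma_nu_n-U_{\rm reg}-\pD_i\partial_iU_{\rm reg}.
\end{equation}
For $|x|\le C_\omega$, this follows from \eqref{all}, \eqref{growth}, and Caccioppoli's inequality for $u-\sum\gamma_nu_n$ and for $\pD$.

For $|x|>C_\omega$, choose $\HH$ and $L$ as in \eqref{geom}. Write $\mathcal R=w+z_i\partial_iU_{\rm reg}$ with $z=\pH-\pD$. Then $w$ is the function of Lemma~\ref{L:loc} for the pair $(u-\sum\gamma_nu_n,\,U_{\rm reg})$. By \eqref{loc1}, \eqref{all}, \eqref{half} and \eqref{E},
\[
\|\nabla w\|_{\HH_1(x)}\le\C M|x|^{-1}E(|x|).
\]
The function $z$ is $a$-harmonic in $\HH_L(x)$, vanishes on the flat part of the boundary, and satisfies $\|z\|_{\HH_L(x)}\le\C LE(L)$. Lemma~\ref{L:loc} with $\ub=0$ gives $\|\nabla z\|_{\HH_1(x)}+L^{-1}\|z\|_{\HH_1(x)}\le\C E(L)$. This proves \eqref{goal} on $\HH_1(x)$.

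For $C_\omega$ large enough, $\HH_1(x)$ equals $D_1(x)$, unless $\omega=2\pi$ and $B_1(x)$ meets the crack. In that case we use the same estimate also at the mirror image of $x$.

Finally, Lemma~\ref{L:loc} with $\ub=0$, or Caccioppoli's inequality if $|x|\le C_\omega$, gives $\|\nabla u_n\|_{D_1(x)}\le\C|x|^{\rho_n-1}$. In the original variables, replacing $\gamma^\eps$ by $\bar\gamma$ therefore adds at most $\C E(1/\eps)|x|^{\rho_1-1}$ to the error. The right-hand side of \eqref{err1} is at most $\C E(1/\eps)|x|^{\rho_{N+1}-1-\nu}$. Since $\rho_{N+1}=\rho_N+\rho_1$, we obtain \eqref{err2} when $\rho_N\ge\nu$.\qed

\section{Lower bounds: Proof of Theorem \ref{T:opt}}\label{S:opt}

All examples are deterministic, and $c_0>0$ denotes a small constant. We use three remarks.

First, A.3 holds as soon as
\begin{equation}\label{crit}
|\Phi(x)|\lesssim\mu(1+|x|)\qquad\text{and}\qquad|\nabla\Phi(x)|\lesssim\delta(1+|x|).
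\end{equation}
To see this, use the first bound if $|x|\le2r$ and the second otherwise.

Second, if $a=\Id+b$ and $\psi$ is a corrector of $\tb$, then for all test functions $\zeta$ with bounded support,
\begin{equation}\label{test}
\int\psi\,\Delta\zeta=\int b\nabla(\tb+\psi)\cdot\nabla\zeta .
\end{equation}

Third, let $G(x)=x+\phi(x)$ be an orientation-preserving bi-Lipschitz diffeomorphism of $\R^2$, and put $a_G=\det(DG)\,DG^{-1}DG^{-T}$. Then $a_G$ satisfies A.2 with $\sigma_{112}=\phi_2$ and $\sigma_{212}=-\phi_1$. A function $u$ is $a_G$-harmonic if and only if $u\circ G^{-1}$ is harmonic.

\subsection{General cones: Argument for (i)}

\step{Step 1: The coefficient field.}
Let $\beta$ be a smooth function on the sphere, orthogonal to the linear functions and extended homogeneously of degree $0$. Set
\[
b=c_0(1-\chi)\,\delta(|x|)\,\beta,\qquad a=(1+b)\Id .
\]
With $R_x=1+|x|$, let $\mathcal X$ be the space of fields with finite norm
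\[
\sup_x\ \delta(R_x)^{-1}\Big(|g(x)|+R_x^{1/2}[g]_{C^{1/2}(B_{R_x/2}(x))}\Big).
\]
The singular integral operator $\nabla^2\Delta^{-1}$ is bounded on $\mathcal X$. Indeed, the contribution of $B_{3R_x/4}(x)$ is controlled by Schauder estimates. The rest is controlled by the size of the kernel, since $0<\nu<d$.

For small $c_0$, the equation $g_i=b(e_i-\nabla\Delta^{-1}\nabla\cdot g_i)$ therefore has a solution in $\mathcal X$. Define $\Phi$ by $\Phi(0)=0$ and
\[
\nabla\phi_i=-\nabla\Delta^{-1}\nabla\cdot g_i,\qquad\nabla\sigma_{ijk}=\nabla\Delta^{-1}(\partial_kg_{ij}-\partial_jg_{ik}).
\]
Then A.2 and the second bound of \eqref{crit} hold. The Laplacian of each component of $\Phi$ is the divergence of a field $be+O(\delta^2)$, with $e$ a constant vector. By the orthogonality condition on $\beta$, the mean of $\Phi$ over $\partial B_r$ has $r$-derivative $O(\delta(r)^2)$. The oscillation of $\Phi$ on $\partial B_r$ is $O(\mu(r))$, and $\int_1^r\delta^2\lesssim\mu(r)$. This gives the first bound of \eqref{crit}.

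Now let $\psi$ be a corrector with $\|\psi\|_{D_r}=o(r^\rho)$. By Caccioppoli's inequality, $t^{-\rho}\psi(t\,\cdot)\rightharpoonup0$ in $H^1$ on bounded sets. So for each test function $\zeta$ supported in an annulus, \eqref{test} gives, as $t\to\infty$,
\begin{equation}\label{blow}
\int\psi\,\Delta\big(\zeta(\cdot/t)\big)=t^{d-2+\rho}\delta(t)\Big(c_0\int|x|^{-\nu}\beta\,\nabla\tb\cdot\nabla\zeta+o(1)\Big).
\end{equation}

\step{Step 2: The nonresonant case.}
Take $\beta=1$ and $\zeta\in C_c^\infty(D_2\setminus\overline{D_1})$. The integral on the right of \eqref{blow} equals $\nu\rho\int|x|^{-\nu-2}\tb\zeta$, which is nonzero for a suitable $\zeta$. Hence $\|\psi\|_{A_r}\gtrsim r^\rho\delta(r)$.

\step{Step 3: The resonant case.}
Let $s=\rho-\nu\in\{\rho_k,2-d-\rho_k\}$. The function $\tau^\star=|x|^{2-d-s}Y_k$ is harmonic and vanishes on $\Gamma\setminus\{0\}$. Let $P$ be the restriction of $\nabla\tb\cdot\nabla\tau^\star$ to $\Sigma$, extended by zero to the sphere. We claim that $P$ does not coincide a.e.\ with a linear function. Except for the crack, it suffices to check that $P\not\equiv0$.
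\begin{itemize}
\item If $d=2$ and $\tb\in\{\tb_n,x_2\}$, then $P=\pm\rho s\cos((\rho+s)\theta)\not\equiv0$. For the crack, $2\rho$ is an integer. So $\rho+s=2\rho-\nu\ge0$ equals $1$ only if $\rho=\nu=1$, and then $s=0\notin\mathcal S$.
\item If $d\ge3$ and $\tb=\tb_n$, then $P\equiv0$ would make $\tb_n\tau^\star$ harmonic and homogeneous of degree $2-d+\nu$. The product $Y_nY_k\in H^1_0(\Sigma)$, which is nonzero by analyticity, would be a Dirichlet eigenfunction with eigenvalue $\nu(2-d+\nu)\le0$. This is impossible.
\item If $d\ge3$ and we consider $\pD$, we take $\tb=x_i$ with $\partial_i\tau^\star\not\equiv0$.
\end{itemize}
We can therefore choose $\beta$ in Step 1 with $\int_\Sigma\beta P\ne0$.

Apply \eqref{blow} with $\zeta=\chi_2\tau^\star$. By homogeneity, the term containing $\nabla\chi_2$ is a multiple of $\int_0^\infty\chi_2'\,dr=0$. The other term is $\ln2\int_\Sigma\beta P$. Since $\chi_{2t}\tau^\star=t^{2-d-s}\zeta(\cdot/t)$, we get
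\[
\int\psi\,\Delta(\chi_{2t}\tau^\star)=\ln^{\tilde\nu}(t+2)\Big(c_0\ln2\int_\Sigma\beta P+o(1)\Big).
\]
Sum over dyadic $t\le r/2$. The right-hand side becomes of order $\ln^{\tilde\nu+1}r$. The left-hand side telescopes to
\[
\int\psi\,\Delta\big((\chi(\cdot/r)-\chi)\tau^\star\big)=O\big(1+r^{-s}\|\psi\|_{A_r}\big).
\]
This proves (i).

\subsection{A periodic medium with a crack: Argument for (ii)}

The given field is $a_G$ for $G(x)=(x_1,x_2+\sin x_1)$, so $\Phi$ is bounded. The domain $\Omega=G(D)$ is the complement of the curve $\{(t,\sin t):t\ge0\}$. Let $T={\rm Im}\sqrt z$ on $\Omega$, with the branch for which $T>0$ on the negative real axis. Put $H=(\tb_1+\pC_1)\circ G^{-1}$ and $w=H-T$.

Both $H$ and $T$ are harmonic in $\Omega$, and $H=0$ on $\partial\Omega$. Since $|G(x)-x|\le1$, we have $w\circ G=\pC_1+O(|x|^{-1/2})$ for large $|x|$.

Let $\eta$ be a standard cut-off, equal to $1$ in $B_{5r/4}$ and supported in $B_{7r/4}$. As $\eta H\in H^1_0(\Omega)$,
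\[
\int_\Omega\nabla(\eta H)\cdot\nabla w=\int_\Omega\nabla(\eta H)\cdot\nabla T=0 .
\]
Also $\int_\Omega\nabla(\eta T)\cdot\nabla T=0$. Indeed, $T^2=(|z|-{\rm Re}\,z)/2$ satisfies $\Delta T^2=2|\nabla T|^2$ in the whole plane. These three identities and an integration by parts give
\[
\int_\Omega\eta|\nabla w|^2=\int_\Omega\nabla\eta\cdot(w\nabla T-H\nabla w)=\int_\Omega w\big(\nabla\eta\cdot\nabla(T+H)+H\Delta\eta\big).
\]
On the annulus $B_{7r/4}\setminus B_{5r/4}$, the quadratic means of $|\nabla T|$, $|\nabla H|$ and $|H|/r$ are $O(r^{-1/2})$, by Caccioppoli's inequality. Hence
\[
\int_{\Omega\cap B_r}|\nabla w|^2\lesssim1+r^{1/2}\|\pC_1\|_{A_r}.
\]
On the upper side of the curve,
\[
w(t,\sin t)=-{\rm Im}\sqrt{t+i\sin t}=-\frac{\sin t}{2\sqrt t}+O(t^{-3/2}).
\]
On the $k$-th period, with $k$ large, this trace is at $L^2$-distance $\gtrsim k^{-1/2}$ from the constants. The cells $\{2\pi k<x_1<2\pi(k+1),\ 0<x_2-\sin x_1<1\}$ are congruent. By the trace and Poincar\'e inequalities, the Dirichlet energy of $w$ in the $k$-th cell is $\gtrsim1/k$. Summing over $k$ gives $\int_{\Omega\cap B_r}|\nabla w|^2\gtrsim\ln r$, which proves (ii).

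\subsection{Angles larger than $2\pi$: Argument for (iii)}

Let $a=(1+b(|x|))\Id$, where $b\in C_c^\infty((1,2))$ is small, nonnegative and nonzero. The construction in Step 1 of (i) gives compactly supported fields $g_i$, so $\Phi$ is bounded.

Let $v(r)$ be the coefficient of $\sin(\rho_1\theta)$ in $\tb_1+\pC_1$. It solves $r(r(1+b)v')'=\rho_1^2(1+b)v$. It is not identically zero, by the growth condition, and near $0$ it is a multiple of $r^{\rho_1}$. Hence $v$ and $v'$ have one and the same sign on $(0,\infty)$.

Take $\zeta=\chi(\cdot/r)\tb_1$ in \eqref{test}, with $r\ge2$. The right-hand side equals $\frac\omega2\rho_1\int b\,(v'+\rho_1v/s)\,s^{\rho_1}ds$, a nonzero constant. The left-hand side is $O(r^{\rho_1}\|\pC_1\|_{A_r})$. This proves (iii).

\subsection{The error estimate: Argument for (iv)}

A function $g(r)\sin(\rho_n\theta)$, with $g$ smooth and supported in $[1,2]$, is the divergence of $f=-\rho_n^{-1}rg(r)\cos(\rho_n\theta)e_\theta$. Up to normalization, such right-hand sides are allowed in Theorem~\ref{T:err}. In particular, we may take $\ub=\chi\tb_n$.

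\step{Step 1: The blow-up at the tip, and the case $\kappa=0$.}
Let $a=a_G$, with $G(x)=(1+b(|x|))x$ and $b=c_0(1-\chi)\delta$. Then \eqref{crit} holds, and $u_1=\tb_1\circ G$ by the Liouville principle. Take $n=1$ and $g\ge0$, $g\not\equiv0$. A change of variables and separation of variables give, in $D_1$,
\[
u_\eps=\gamma\,\eps^{\rho_1}u_1(\cdot/\eps),\qquad\gamma=\frac1{2\rho_1}\int_1^2g(r)\,r^{1-\rho_1}\big(1+b(r/\eps)\big)^{-\rho_1}dr .
\]
Also $\ub=\bar\gamma_1\tb_1$ in $D_1$, where $\bar\gamma_1$ is given by the same formula with $b=0$. So $\bar\gamma_1-\gamma\approx\delta(1/\eps)$. The left-hand side of \eqref{err2} is thus comparable to $\delta(1/\eps)|x|^{\rho_1-1}$ for $2\eps\le|x|\le\frac12$. This shows that the exponent $\rho_1-1$ is optimal, and it settles the case $\kappa=0$.

\step{Step 2: The cases $\nu=\pi/\omega$ and $\nu=1-\pi/\omega$.}
Let $1/\eps$ be dyadic and $A=D_{1/2}\setminus D_{1/4}$. In both cases $\ell_{\rho_1}=1$, so $\|u_\eps-\ub\|_A\lesssim\delta(1/\eps)$ by \eqref{macro}. By Poincar\'e's inequality, it suffices to show that $\|\tilde u_\eps[\bar\gamma]-\ub\|_A\gtrsim E(1/\eps)$ along a sequence $\eps\to0$.

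If $\nu=\pi/\omega$, take $\ub=\chi\tb_2$ and the field from (i) for $\pC_2$. Then $\tilde u_\eps[\bar\gamma]-\ub=\eps^{\rho_2}\pC_2(\cdot/\eps)$ in $A$, and the claim follows.

If $\nu=1-\pi/\omega$, take the field from (i) for $\pD$, and $\ub=\chi\tb_n$ with $n\in\{N+1,N+2\}$. Then $\tilde u_\eps[\bar\gamma]-\ub=\eps\pD(\cdot/\eps)\cdot\nabla\tb_n$ in $A$. The pointwise upper bound on $\pD$ matches its lower bound in quadratic mean. So the lower bound persists on a fixed compact subset of $\overline A\setminus\Gamma$. On this set, $\nabla\tb_{N+1}$ and $\nabla\tb_{N+2}$ are uniformly linearly independent, as they form the angle $\rho_1\theta\in(0,\pi)$. The claim thus holds for one of the two values of $n$.

\step{Step 3: The case $\nu=1$.}
Let $n=N+1\ge3$ and $\ub=\chi\tb_n$. Fix $x_0\in D$ with $|x_0|=\frac12$. Then $Q=\nabla^2\tb_n(x_0)$ is trace-free and nonzero. For small $c>0$, the balls $B_{2cR}(Rx_0)$ with $R=4^k$ are disjoint and contained in $D_R$. For each large $k$, write $y=x-Rx_0$ and set
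\[
\Pi(y)=\frac{y_1}{|y|^2},\qquad\Psi_R=c_0\,\eta_R(y)\ln^{\tilde\nu}(|y|+2)\,|y|^4\,Q:\nabla^2\Pi(y).
\]
Here $\eta_R\ge0$ is supported in $\{2\le|y|\le cR\}$, equals $1$ on $\{4\le|y|\le cR/2\}$, and satisfies $|\nabla^l\eta_R|\lesssim|y|^{-l}$.

Let $\Psi=\sum_R\Psi_R$, $b=\Delta\Psi\,\Id-\nabla^2\Psi$ and $a=\Id+b$. Then A.2 holds with $\phi=0$ and $\sigma_{ijk}=\delta_{ij}\partial_k\Psi-\delta_{ik}\partial_j\Psi$. Each $\nabla\Psi_R$ satisfies \eqref{crit} in the variable $y$, and the supports are disjoint, so A.3 holds. The Liouville principle gives $\pD=0$. Hence $\tilde u_\eps[\bar\gamma]=\tb_n$ in $D_1$.

Let $\eps=1/R$, $v=R^2u_\eps(\cdot/R)$ and $\bar v=R^2\tb_n(\cdot/R)$. Let $\zeta$ be $\Pi$ times a standard radial cut-off, equal to $1$ on $\{2\le|y|\le cR\}$ and supported in $\{1\le|y|\le2cR\}$. Since $\bar v$ and $\Pi$ are harmonic, two integrations by parts give
\[
\int b\nabla\bar v\cdot\nabla\zeta=\int\Psi_R\,\nabla^2\bar v:\nabla^2\Pi\gtrsim\ln^{\tilde\nu+1}R .
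\]
For the inequality we used that $\nabla^2\bar v=Q+O(|y|/R)$, and that $|y|^4(Q:\nabla^2\Pi)^2$ is homogeneous of degree $-2$ and not identically zero. On the other hand, $v$ is $a$-harmonic in $D_R$, so
\[
\int b\nabla\bar v\cdot\nabla\zeta=\int(v-\bar v)\Delta\zeta-\int b\nabla(v-\bar v)\cdot\nabla\zeta\lesssim\sup_{x\in B_{2cR}(Rx_0)}\|\nabla(v-\bar v)\|_{B_1(x)}.
\]
Indeed, $|b||\nabla\zeta|\lesssim|y|^{-3}\ln^{\tilde\nu}(|y|+2)$ is integrable on $\{|y|\ge1\}$. Moreover, $\Delta\zeta=O(|y|^{-3})$ is odd and supported in two dyadic annuli, so Poincar\'e's inequality applies on each of them.

Scaling back, the left-hand side of \eqref{err2} is $\gtrsim\eps\ln^{\tilde\nu+1}(1/\eps)$ at some point near $x_0$. This completes the proof of Theorem~\ref{T:opt}.\qed

\end{document}
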